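\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{\mathsf{E}\left[#1\right]}
\newcommand{\Pa}{\mathrm{P}_{\alpha}}
\newcommand{\Ja}{J_{\alpha}}
\newcommand{\est}{\hat{\theta}}

\begin{document}

\title{A Short Proof of the Generalized Cram\'er-Rao Bound for Estimation in Impulsive Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Impulsive noise is commonly modeled by alpha-stable laws, under which the mean square error is of little use. Fahs and Abou-Faycal replaced the second moment and the Fisher information by an $\alpha$-power and an $\alpha$-Fisher information, and linked the two by a generalized Cram\'er-Rao bound. Their derivation relies on a generalized de Bruijn identity, Riesz potentials and hypergeometric expansions, under several regularity conditions.

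We prove the bound, with the same constant, in every dimension and for every $1<\alpha\le 2$, from basic rules of mutual information and one elementary integral. No regularity condition is needed. The accompanying entropy, isoperimetric and Fisher information inequalities follow from the same argument.

We state the bound for the worst-case error of an arbitrary estimator. This contains the case covered by the original argument, in which the law of the error does not depend on the parameter. Some such qualification is necessary: at individual values of the parameter the bound is false, and for $\alpha<2$ it is false even for unbiased estimators.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Noise with occasional very large samples is found on telephone lines~\cite{stuck} and in wireless networks whose interferers form a Poisson field~\cite{sousa,win}. Such noise is well described by alpha-stable laws. These have no variance when $\alpha<2$, so the mean square error is no longer a natural way to rate an estimator.

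The basic instance is the location model, where a non-random $\theta\in\R^d$ is observed through $X=\theta+N$ and is estimated by a Borel function $\est(X)$. For the mean square error, the following limits are classical under the usual regularity conditions:
\begin{itemize}
\item An unbiased estimator obeys, at each $\theta$, the Cram\'er-Rao (CR) bound $\mathsf{E}\|\est(X)-\theta\|^2\ge d^2/J(N)$, where $J(N)$ is the trace of the Fisher information matrix.
\item An arbitrary estimator obeys the same bound after a supremum over $\theta$ is taken, by the van Trees inequality~\cite{vantrees}.
\end{itemize}

Fahs and Abou-Faycal~\cite{FAF} introduced an $\alpha$-power $\Pa$ and an $\alpha$-Fisher information $\Ja$, both recalled in Section~\ref{sec:defs}. Their main result~\cite[Section V]{FAF} is that, for $1<\alpha\le2$,
\begin{equation}
\label{eq:FAF}
\Pa\bigl(\est(X)-\theta\bigr)\ge\left(\frac{d\,\kappa_\alpha}{\Ja(N)}\right)^{\frac1\alpha},
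\qquad
\kappa_\alpha=e^{(\alpha-1)(\psi(\alpha)+\gamma_{\mathrm e})-1},
\end{equation}
where $\psi$ is the digamma function and $\gamma_{\mathrm e}$ is Euler's constant.

The statement needs a correction. It is made in~\cite{FAF} with no restriction on $\est$ or $\theta$, yet the constant estimator $\est\equiv\theta_0$ makes no error at $\theta=\theta_0$. The proof given there treats $\theta$ as a translation parameter of $\est(X)$, and so presupposes that the law of the error does not depend on $\theta$. We prove~(\ref{eq:FAF}) for \emph{all} estimators with a supremum over $\theta$ on the left. When the error law does not depend on $\theta$, this is exactly~(\ref{eq:FAF}).

The derivation in~\cite{FAF}, which is the only one we know of, has three stages:
\begin{itemize}
\item[1-] A Fourier formula for $\Ja$ and a de Bruijn identity, justified by estimates on stable densities and their derivatives.
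\item[2-] A parametric version of $\Ja$ built from Riesz potentials, with a translation property and a data processing inequality subject to a sign condition. These give a Generalized Fisher Information Inequality (GFII) along the lines of Zamir~\cite{zamir}.
\item[3-] A hypergeometric bound on the entropy of sums. Its expansion gives a Generalized Isoperimetric Inequality for Entropies (GIIE), which is then applied to the estimation error.
\end{itemize}

The earlier works closest to ours are the following:
\begin{itemize}
\item Rioul~\cite{rioul} showed that, in the proof of the entropy power inequality, Fisher information can be replaced by the mutual information with a Gaussian perturbation. Lemma~\ref{lem:split} below is his data processing argument, which does not require the perturbation to be Gaussian.
\item Merz and Zacher~\cite{merz} recently proved a Blachman-Stam inequality, which is a linear form of the GFII, for the fractional Fisher information defined as a singular integral. Their proof could replace the derivation of the GFII in the second stage. One would still have to identify that integral with the derivative of the entropy, carry out the third stage, and pass from the noise to the estimation error.
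\item Giving the parameter a prior and bounding its mutual information with the observation is the method of Efroimovich~\cite{efro}, developed further by Aras, Lee, Pananjady and Courtade~\cite{aras}. These works concern the ordinary Fisher information.
\end{itemize}
From~\cite{FAF} we keep the optimal weights, the resulting integral and the passage to large scales. The underlying idea of integrating along a perturbation goes back to Stam~\cite{stam}. Our contributions are the following:
\begin{enumerate}
\item \underline{One inequality for one scalar function}: For a stable perturbation, Rioul's argument bounds the increments of a mutual information $F(t)$ in terms of $F$ itself. This shows that $F$ is Lipschitz and bounds its slope (Theorem~\ref{th:sum}). No density is differentiated, and neither a de Bruijn identity nor a formula for $\Ja$ is needed.
\item \underline{A direct passage to estimation}: We use the stable perturbation as a prior on $\theta$. Then $F(t)$ is the information that the observation carries about the parameter, and the CR bound follows from Gibbs' inequality (Theorem~\ref{th:CR}). The $\alpha$-Fisher information of the error never appears.
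\item \underline{The scope of the bound}: We show in Proposition~\ref{prop:unbiased} that, when $\alpha<2$, unbiasedness does not allow the supremum to be removed.
\end{enumerate}

Section~\ref{sec:defs} fixes the definitions. Section~\ref{sec:ineq} proves the bound on $F$, and Section~\ref{sec:CR} deduces the CR bound. Section~\ref{sec:concl} concludes, and the Appendix contains the counterexample.

\section{The $\alpha$-Power and the $\alpha$-Fisher Information}
\label{sec:defs}

Fix $1<\alpha\le2$. Let $Z$ be the reference stable vector of~\cite{FAF}, that is, the random vector in $\R^d$ with characteristic function $e^{-\|\omega\|^\alpha/\alpha}$. Its density $q$ is Gaussian or a scale mixture of Gaussians~\cite[Section 2.5]{samo}, and is therefore positive and strictly decreasing in $\|x\|$. For $\alpha<2$ it is asymptotic to a constant multiple of $\|x\|^{-d-\alpha}$~\cite{BG}. In particular, the differential entropy $h(Z)$ is finite and exceeds $-\ln q(0)$.

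We write $Z_t$ for a copy of $t^{1/\alpha}Z$ that is independent of the other vectors in the same sum. Thus $\lambda Z_t$ is distributed as $Z_{\lambda^\alpha t}$ for $\lambda\ge0$, the sum of independent copies of $Z_t$ and $Z_s$ is distributed as $Z_{t+s}$, and
\begin{equation}
\label{eq:hZ}
h(Z_t)=h(Z)+\frac d\alpha\ln t .
\end{equation}

Mutual information is measured in nats and takes values in $[0,\infty]$. We use its chain rule and its data processing inequality, which hold for arbitrary random vectors~\cite{pinsker}, together with the standard identity
\begin{equation}
\label{eq:Ih}
I(W;U+W)=h(U+W)-h(U)
\end{equation}
for independent $U$ and $W$ with $h(U)$ finite.

\begin{definition}[$\alpha$-Power]
For a random vector $Y$,
\[
\Pa(Y)=\inf\bigl\{P>0:\ \E{-\ln q(Y/P)}\le h(Z)\bigr\},\qquad \inf\emptyset=\infty .
\]
\end{definition}

For non-zero $Y$, the expectation is strictly decreasing in $P$ wherever it is finite. Hence $\Pa(Y)$ is the value of $P$ that gives equality whenever there is one, which is the definition in~\cite{FAF}. We need only the implication
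\begin{equation}
\label{eq:power}
P>\Pa(Y)\quad\Longrightarrow\quad \E{-\ln q(Y/P)}\le h(Z).
\end{equation}

\begin{definition}[$\alpha$-Fisher Information]
For a random vector $N$,
\[
\Ja(N)=\alpha\lim_{t\to0^+}\frac{F_N(t)}{t},\qquad\text{where}\quad F_N(t)=I(Z_t;N+Z_t).
\]
\end{definition}

The definition in~\cite{FAF} assumes that $h(N)$ is finite and has $h(N+Z_t)-h(N)$ in place of $F_N(t)$. The two agree by~(\ref{eq:Ih}). We will see in Lemma~\ref{lem:incr} that the limit always exists in $(0,\infty]$.

\section{Information Inequalities for Stable Perturbations}
\label{sec:ineq}

\subsection{Splitting a Perturbation}

\begin{lemma}[After Rioul~\cite{rioul}]
\label{lem:split}
Let $U$, $V$ and $W$ be independent random vectors and let $0\le\lambda\le1$. Then
\[
I(W;U+V+W)\le I(W;U+\lambda W)+I(W;V+(1-\lambda)W).
\]
\end{lemma}

\begin{IEEEproof}
Let $A=U+\lambda W$ and $B=V+(1-\lambda)W$. By data processing and the chain rule,
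\[
I(W;A+B)\le I(W;A,B)=I(W;A)+I(W;B\,|\,A)\le I(W;A)+I(W,A;B).
\]
The last term equals $I(W;B)$, because $A$ and $B$ are independent given $W$.
\end{IEEEproof}

\begin{lemma}[Increments of $F_N$]
\label{lem:incr}
Let $N$ be any random vector and write $F=F_N$. For $t,\delta>0$ and $0\le\lambda\le1$,
\begin{equation}
\label{eq:incr}
F(t)\le F(t+\delta)\le F(t)+F(\lambda^\alpha\delta)+\frac d\alpha\ln\left(1+\frac{(1-\lambda)^\alpha\delta}{t}\right).
\end{equation}
Furthermore, $\Ja(N)$ exists in $(0,\infty]$, and for all $t>0$,
\begin{equation}
\label{eq:linear}
F(t)\le \frac{t}{\alpha}\,\Ja(N).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $V$ and $W$ be copies of $Z_t$ and $Z_\delta$ such that $N,V,W$ are independent, and let $Y=N+V+W$. Since $Y$ depends on $(V,W)$ only through $V+W$,
\[
F(t+\delta)=I(V,W;Y)=I(V;Y\,|\,W)+I(W;Y)=F(t)+I(W;Y).
\]
Apply Lemma~\ref{lem:split} to $I(W;Y)$ with $U=N$. The first resulting term is $F(\lambda^\alpha\delta)$. The second is $h(Z_{t+(1-\lambda)^\alpha\delta})-h(Z_t)$ by~(\ref{eq:Ih}), and evaluating it with~(\ref{eq:hZ}) gives~(\ref{eq:incr}).

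The choice $\lambda=1$ shows that $F$ is non-decreasing and subadditive, so $F(t)\le\lceil t/\delta\rceil F(\delta)$. As in Fekete's lemma, letting $\delta\to0^+$ gives $F(t)/t\le\liminf_{\delta\to0^+}F(\delta)/\delta$. The limit therefore exists and equals $\sup_{t>0}F(t)/t$, which proves~(\ref{eq:linear}). It is positive because distinct translates of a probability law are distinct, so that $N+Z_t$ is not independent of $Z_t$.
\end{IEEEproof}

\subsection{An Upper Bound for Sums with a Stable Term}

\begin{theorem}[Information in a Stable Perturbation]
\label{th:sum}
Let $J=\Ja(N)$ be finite. Then, for every $t>0$,
\begin{equation}
\label{eq:sum}
I(Z_t;N+Z_t)\le\frac d\alpha\,\Phi\!\left(\frac{Jt}{d}\right),
\qquad\text{where}\quad
\Phi(x)=\int_0^x\Bigl(1+y^{\frac1{\alpha-1}}\Bigr)^{1-\alpha}dy .
\end{equation}
Moreover,
\begin{equation}
\label{eq:limit}
\lim_{t\to\infty}t\,e^{-\Phi(Jt/d)}=\frac{d\,\kappa_\alpha}{J}.
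\end{equation}
\end{theorem}

For $\alpha=2$ we have $\Phi(x)=\ln(1+x)$ and $\kappa_2=1$. In general,~(\ref{eq:sum}) is the entropy bound of~\cite[Section IV-B]{FAF}, where $\Phi$ is written as a hypergeometric function.

\begin{IEEEproof}
Fix $t>0$, let $y=Jt/d$, and choose $\lambda=\bigl(1+y^{1/(\alpha-1)}\bigr)^{-1}$, so that $(1-\lambda)^{\alpha-1}=y\lambda^{\alpha-1}$. Using~(\ref{eq:linear}) and $\ln(1+u)\le u$ in~(\ref{eq:incr}), we get for every $\delta>0$
\[
0\le\frac{F(t+\delta)-F(t)}{\delta}
\le\frac J\alpha\left(\lambda^\alpha+\frac{(1-\lambda)^\alpha}{y}\right)
=\frac J\alpha\,\lambda^{\alpha-1}
=\frac J\alpha\,\Phi'(y).
\]
Since $\Phi'\le1$ and $F(0^+)=F(0)=0$, the function $F$ is Lipschitz on $[0,\infty)$ and is the integral of its derivative. Integrating the bound gives~(\ref{eq:sum}).

To compute the limit, write $\beta=\alpha-1$ and $x=\bigl(\frac{w}{1-w}\bigr)^\beta$ with $0<w<1$. The substitution $y=\bigl(\frac v{1-v}\bigr)^\beta$ gives $\Phi(x)=\beta\int_0^w\frac{v^{\beta-1}}{1-v}\,dv$. Hence, as $x\to\infty$,
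\[
\ln x-\Phi(x)=\beta\ln w+\beta\int_0^w\frac{1-v^{\beta-1}}{1-v}\,dv
\;\longrightarrow\;\beta\bigl(\psi(\beta)+\gamma_{\mathrm e}\bigr)=\ln\kappa_\alpha .
\]
Here we used the formula $\int_0^1\frac{1-v^{\beta-1}}{1-v}\,dv=\psi(\beta)+\gamma_{\mathrm e}$, valid for $\beta>0$~\cite[Section 5.9]{dlmf}, and the recurrence $\psi(\alpha)=\psi(\beta)+1/\beta$. Taking $x=Jt/d$ proves~(\ref{eq:limit}).
\end{IEEEproof}

\subsection{Two By-Products}

The next two inequalities of~\cite{FAF} are not used in Section~\ref{sec:CR}. We record them because they now hold without regularity conditions.

\begin{corollary}[GIIE]
If $h(N)$ and $\Ja(N)$ are finite, then $e^{\frac\alpha d(h(N)-h(Z))}\,\Ja(N)\ge d\,\kappa_\alpha$.
\end{corollary}

\begin{IEEEproof}
By~(\ref{eq:Ih}), $h(N)=h(N+Z_t)-F_N(t)\ge h(Z_t)-F_N(t)$. Apply~(\ref{eq:hZ}) and~(\ref{eq:sum}), then let $t\to\infty$ using~(\ref{eq:limit}).
\end{IEEEproof}

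\begin{corollary}[GFII]
If $U$ and $V$ are independent and $\Ja(U)$, $\Ja(V)$ are finite, then
\[
\Ja(U+V)^{\frac1{1-\alpha}}\ge\Ja(U)^{\frac1{1-\alpha}}+\Ja(V)^{\frac1{1-\alpha}}.
\]
\end{corollary}

\begin{IEEEproof}
Lemma~\ref{lem:split} with $W=Z_\delta$ and~(\ref{eq:linear}) give $\Ja(U+V)\le\lambda^\alpha\Ja(U)+(1-\lambda)^\alpha\Ja(V)$. Let $a$ and $b$ be the two terms on the right of the claim. With $\lambda=a/(a+b)$, this upper bound equals $(a+b)^{1-\alpha}$.
\end{IEEEproof}

\section{Estimating a Location Parameter: The Generalized Cram\'er-Rao Bound}
\label{sec:CR}

\begin{theorem}[Generalized Cram\'er-Rao Bound]
\label{th:CR}
Let $1<\alpha\le2$ and let $N$ be a random vector in $\R^d$ with $\Ja(N)<\infty$. Every Borel estimator $\est:\R^d\to\R^d$ satisfies
\begin{equation}
\label{eq:CR}
\sup_{\theta\in\R^d}\Pa\bigl(\est(\theta+N)-\theta\bigr)\ge\left(\frac{d\,\kappa_\alpha}{\Ja(N)}\right)^{\frac1\alpha}.
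\end{equation}
In particular, if the $\alpha$-power of the error does not depend on $\theta$, then~(\ref{eq:FAF}) holds at every $\theta$.
\end{theorem}

For $\alpha=2$ we have $\mathrm{P}_2(Y)^2=\mathsf{E}\|Y\|^2/d$, and~(\ref{eq:CR}) is the worst-case CR bound recalled in Section~\ref{sec:intro}.

\begin{IEEEproof}
Write $J=\Ja(N)$. We may assume that the supremum is finite, and we let $P$ be any larger number. Fix $t>0$, draw the parameter as $\Theta=Z_t$ independently of $N$, and let $X=\Theta+N$. For each $x$, the function $\theta\mapsto P^{-d}q\bigl((\est(x)-\theta)/P\bigr)$ is a probability density. Therefore
\begin{align}
h(\Theta\,|\,X)&\le d\ln P+\E{-\ln q\!\left(\frac{\est(X)-\Theta}{P}\right)}\label{eq:gibbs}\\
&\le d\ln P+h(Z).\label{eq:avg}
\end{align}
Inequality~(\ref{eq:gibbs}) is Gibbs' inequality applied conditionally on $X$. Inequality~(\ref{eq:avg}) follows by applying~(\ref{eq:power}) at each value of $\Theta$ and averaging, which Tonelli's theorem allows since $-\ln q$ is bounded below.

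On the other hand, $h(\Theta)$ and $I(\Theta;X)$ are finite, and by~(\ref{eq:hZ}) and~(\ref{eq:sum}),
\[
h(\Theta\,|\,X)=h(\Theta)-I(\Theta;X)\ge h(Z)+\frac d\alpha\left(\ln t-\Phi\!\left(\frac{Jt}d\right)\right).
\]
Comparing the two bounds gives $P^\alpha\ge t\,e^{-\Phi(Jt/d)}$. Letting $t\to\infty$ and using~(\ref{eq:limit}), we obtain $P^\alpha\ge d\kappa_\alpha/J$. Since $P$ was any number above the supremum,~(\ref{eq:CR}) follows.
\end{IEEEproof}

As an example, let the noise be stable with characteristic function $e^{-\gamma^\alpha\|\omega\|^\alpha}$, so that $N$ is a copy of $Z_{\alpha\gamma^\alpha}$. Then $\Ja(N)=d/(\alpha\gamma^\alpha)$ by~(\ref{eq:hZ}) and~(\ref{eq:Ih}), and the right side of~(\ref{eq:CR}) is $(\alpha\kappa_\alpha)^{1/\alpha}\gamma$, as in~\cite{FAF}.

\subsection*{The role of the supremum}

Constant estimators show that the supremum in~(\ref{eq:CR}) cannot simply be dropped. For $\alpha=2$ the classical remedy is to require unbiasedness. This remedy fails for $\alpha<2$, because the $\alpha$-power penalizes large errors only logarithmically.

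\begin{proposition}[Unbiased Estimators]
\label{prop:unbiased}
Let $d=1$, $1<\alpha<2$ and $\epsilon>0$. There exist a noise $N$, with $h(N)$ finite and $\Ja(N)\le1$, and an estimator that is unbiased at every $\theta$, such that the error at $\theta=0$ has $\alpha$-power at most $\epsilon$.
\end{proposition}

The proof is given in the Appendix. Taking $\epsilon<\kappa_\alpha^{1/\alpha}$ contradicts the pointwise reading of~(\ref{eq:FAF}).

\section{Conclusion}
\label{sec:concl}

The generalized CR bound rests on a single inequality,~(\ref{eq:incr}), for the information that a noisy observation carries about a stable parameter. Integrating it produces the constant $\kappa_\alpha$, and Gibbs' inequality turns the result into a bound on the error of any estimator. The only assumption on the noise is that $\Ja(N)$ is finite. We have not addressed whether $\kappa_\alpha$ is the best constant for $\alpha<2$, a question raised in~\cite{FAF}.

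\appendices
\section{Proof of Proposition~\ref{prop:unbiased}}

The construction is a dithered quantizer~\cite{schuchman}. For $L>0$, let $N=Z+U$, where $U$ is uniform on $[0,L)$ and independent of $Z$, and let $\est(x)=L\lfloor x/L\rfloor$.

Since $\alpha>1$, $Z$ is integrable with mean zero. The noise has a bounded density and a finite first moment, so $h(N)$ is finite. Lemma~\ref{lem:split} with $\lambda=1$ gives $F_N(t)\le F_Z(t)=\frac1\alpha\ln(1+t)$, and hence $\Ja(N)\le1$. For every real $y$ we have $\mathsf{E}\,\est(y+U)=y$. Conditioning on $Z$ then shows that $\est$ is unbiased at every $\theta$.

Let $Y=\est(Z+U)$ be the error at $\theta=0$. Given $Z=z$, it has mean $z$, and it is non-negative if $z\ge0$ and non-positive if $z<0$. Therefore $\mathsf{E}|Y|=\mathsf{E}|Z|$. Moreover, either $Y=0$ or $|Y|\ge L$, so
\[
\E{-\ln q(Y/\epsilon)}\le-\ln q(0)+\frac{\mathsf{E}|Z|}{\epsilon}\,\sup_{|x|\ge L/\epsilon}\frac1{|x|}\ln\frac{q(0)}{q(x)} .
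\]
Because $q$ decays polynomially, the supremum tends to zero as $L\to\infty$. Since $-\ln q(0)<h(Z)$, the right side is below $h(Z)$ for large $L$, and then $\Pa(Y)\le\epsilon$. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{stuck} B.~W. Stuck and B.~Kleiner, ``A statistical analysis of telephone noise,'' \emph{Bell Syst. Tech. J.}, vol.~53, pp.~1263--1320, 1974.

\bibitem{sousa} E.~S. Sousa, ``Performance of a spread spectrum packet radio network link in a Poisson field of interferers,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, pp.~1743--1754, 1992.

\bibitem{win} M.~Z. Win, P.~C. Pinto, and L.~A. Shepp, ``A mathematical theory of network interference and its applications,'' \emph{Proc. IEEE}, vol.~97, pp.~205--230, 2009.

\bibitem{vantrees} H.~L. Van Trees, \emph{Detection, Estimation, and Modulation Theory, Part I}. Wiley, 1968.

\bibitem{FAF} J.~Fahs and I.~Abou-Faycal, ``Information measures, inequalities and performance bounds for parameter estimation in impulsive noise environments,'' arXiv:1609.00832, 2016.

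\bibitem{zamir} R.~Zamir, ``A proof of the Fisher information inequality via a data processing argument,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, pp.~1246--1250, 1998.

\bibitem{rioul} O.~Rioul, ``Information theoretic proofs of entropy power inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, pp.~33--55, 2011.

\bibitem{merz} F.~Merz and R.~Zacher, ``Nonlocal Fisher information: lifting, local limit, and the Blachman-Stam inequality,'' arXiv:2603.22079, 2026.

\bibitem{efro} S.~Yu. Efroimovich, ``Information contained in a sequence of observations,'' \emph{Probl. Peredachi Inf.}, vol.~15, no.~3, 1979.

\bibitem{aras} E.~Aras, K.-Y. Lee, A.~Pananjady, and T.~A. Courtade, ``A family of Bayesian Cram\'er-Rao bounds, and consequences for log-concave priors,'' arXiv:1902.08582, 2019.

\bibitem{stam} A.~J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Inf. Control}, vol.~2, pp.~101--112, 1959.

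\bibitem{samo} G.~Samorodnitsky and M.~S. Taqqu, \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall, 1994.

\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor, ``Some theorems on stable processes,'' \emph{Trans. Amer. Math. Soc.}, vol.~95, pp.~263--273, 1960.

\bibitem{pinsker} M.~S. Pinsker, \emph{Information and Information Stability of Random Variables and Processes}. Holden-Day, 1964.

\bibitem{dlmf} F.~W.~J. Olver \emph{et al.}, Eds., \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem{schuchman} L.~Schuchman, ``Dither signals and their effect on quantization noise,'' \emph{IEEE Trans. Commun. Technol.}, vol.~12, pp.~162--165, 1964.

\end{thebibliography}

\end{document}
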